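\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Card}{\mathrm{Card}\,}

\begin{document}

\title[Fast growth at every parameter]{An elementary proof of the fast growth of the number of periodic points at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger proved that for $1\le r<\infty$ and $k\ge0$, every manifold of dimension at least $2$ carries an open set of $k$-parameter $C^r$-families of maps in which a generic family has arbitrarily fast growth of the number of periodic points at every parameter. From dimension $3$ on, the maps can be diffeomorphisms.

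We give a short, self-contained proof of this theorem. It uses neither KAM theory nor parabolic renormalization. Flat periodic points are obtained directly, from $r+1$ very small translations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and statement of the main results}

Let $\Per^0_nf$ be the set of isolated fixed points of the $n$-th iterate of a self-map $f$ of a manifold $M$. By a theorem of Artin and Mazur \cite{AM65}, on a compact manifold the size of this set is at most exponential in $n$ for a dense set of maps. At the other extreme, given a sequence $(a_n)_n$ of positive integers, one may ask how often
\begin{equation}\tag{$\star$}
\limsup_{n\to\infty}\frac{\Card \Per^0_nf}{a_n}\ge1 .
\end{equation}

Arnold raised the question for families. Let $B_k$ be the closed unit ball of $\R^k$. A \emph{$C^r$-family} $(f_p)_{p\in B_k}$ is an element of $C^r(B_k\times M,M)$, with the Whitney topology if $M$ is not compact. A property is \emph{generic} if it holds on a countable intersection of dense open sets.

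\begin{problem}[{Arnold \cite[1992-13]{Ar04}}]
Is the growth of the number of periodic points at most exponential at almost every parameter of a generic family?
\end{problem}

For single maps in dimension one, at most exponential growth is the rule \cite{MMS92}. In higher dimension Kaloshin \cite{Ka00} found open sets of $C^r$-diffeomorphisms, $2\le r<\infty$, in which $(\star)$ is generic. This was extended to $C^\infty$ surface diffeomorphisms by Turaev \cite{Tu15}, and to $C^1$-diffeomorphisms in dimension at least $3$ by Bonatti, D\'iaz and Fisher \cite{BDF08}. In the measure-theoretic direction, Kaloshin and Hunt \cite{KH07} obtained a stretched exponential upper bound for prevalent diffeomorphisms, while Asaoka \cite{As17} answered the area-preserving version of the problem negatively. Berger then proved the two following results; we keep his letters.

\begin{theo}[Berger \cite{Be21}]\label{A}
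Let $2\le r\le\infty$ and let $M$ be compact, of dimension $d\ge2$. There is a nonempty open set $U\subset C^r(M,M)$, made of diffeomorphisms if $d\ge3$, in which $(\star)$ is generic for each sequence $(a_n)_n$.
\end{theo}

His Theorem A also records the results on dimension one and on surface diffeomorphisms quoted above, which we do not revisit. His main theorem answers Arnold's problem in finite smoothness.

\begin{theo}[Berger \cite{Be21}]\label{B}
Let $1\le r<\infty$, $k\ge0$, and let $M$ have dimension $d\ge2$. There is a nonempty open set $\hat U$ of $C^r$-families $(f_p)_{p\in B_k}$ with the following property. For each sequence $(a_n)_n$, a generic family of $\hat U$ satisfies $(\star)$ at every $p\in B_k$. If $d\ge3$, then $\hat U$ contains families of diffeomorphisms.
\end{theo}

Our purpose is to give a simpler proof of Theorem \ref{B}. The proof in \cite{Be21} uses $\lambda$-parablenders, Sternberg linearization and Whitney extension to produce periodic circles with a parabolic return map. A parabolic renormalization then makes the rotation number Diophantine and independent of the parameter, and a parametric Herman--Yoccoz theorem turns the return map into a rotation.

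We know of no other proof of this statement. In a recent note \cite{Be26}, Berger obtains $(\star)$ at \emph{almost} every parameter of generic $C^r$-families in an open set of surface maps, for $2\le r\le\infty$. That note is short, and it settles the case of $C^\infty$-families, which we do not treat. However, it starts from a theorem of Berger and Biebler \cite{BB26}, proved in a paper of some seventy pages, and its statement does not cover every parameter, $r=1$, or diffeomorphisms.

\medskip

Here is our argument for $r\ge2$. We work with circle maps driven by a horseshoe. Given a parameter $p_0$, we choose a word along which the circle is first contracted by a tiny factor $\mu$ and then expanded back, while the $r$-jet at $p_0$ of one orbit stays under control. A translation by $\mu t$ at the narrowest place acts as a translation by about $t$ at the end of the word. We look at the parameters $|p-p_0|\le\tau$, where
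\[
\tau^{r+1}\ll\mu\ll\tau^r .
\]
By the first inequality, the composition along the word hardly depends on $p$. By the second, we may let $t$ be any $C^r$-bounded function of $(p-p_0)/\tau$, and the perturbation is still $C^r$-small. Thus \emph{translations of size one, depending on the parameter, are available at almost no cost}. We place $r+1$ of them between fixed nonlinear maps and solve for a fixed point at which the return map agrees with the identity to order $r$, up to a small error in the last derivative. A cut-off then gives a segment of periodic points. For $r=1$ the translations are not needed.

The proof of Theorem \ref{B} quotes no theorem from dynamics beyond the cone criterion. Its tools are the contraction principle, the implicit function theorem, Brouwer's theorem and the interpolation inequality between $C^j$-norms. Taking $k=0$ gives Theorem \ref{A} for finite $r$. The case $r=\infty$ of Theorem \ref{A} is a by-product, explained in \S\ref{s:infty}; only there do we use the Herman--Yoccoz theorem.

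\medskip

Several ingredients are borrowed. From \cite{Be21} we take the horseshoe of circles, the words that contract and then expand, and the use of several copies of the model for overlapping sets of parameters. The choice of signs in Lemma \ref{steer} is a forward-time version of the covering argument behind blenders \cite{BD96}, parablenders \cite{Be16,BCP16} and $\lambda$-parablenders \cite{Be21}; compare also the flip-flops of \cite{BBD16}. The passage from flat periodic points to $(\star)$ is Kaloshin's \cite{Ka00}. Without parameters, Asaoka, Shinohara and Turaev \cite{AST17,AST21} built flat points near heterodimensional cycles by induction on the order of flatness. That tiny perturbations become of size one after rescaling is a basic principle of Gonchenko, Shilnikov and Turaev \cite{GST07}; the parameter is also rescaled in \cite{BB26,MT26}. For $r=1$ we use the idea of Franks' lemma \cite{Fr71}, as in \cite{BDF08}. What we add is the mechanism described above, that is, Proposition \ref{neck} combined with Lemma \ref{flat}.

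Section \ref{s:reduction} reduces Theorem \ref{B} to the construction of periodic segments. Section \ref{s:tools} contains the one-dimensional arguments, and Section \ref{s:proof} proves the theorems. A routine graph transform is postponed to Section \ref{s:circles}.

\section{From periodic segments to fast growth of the number of periodic points}\label{s:reduction}

Fix $1\le r<\infty$, $k\ge0$, $d\ge2$, and write $B=B_k$. Vectors carry the maximum norm. We write $\|u\|_j$ for the supremum of the partial derivatives of $u$ of order at most $j$, with respect to all its variables, parameters included. Families are composed and inverted at a fixed parameter. Maps of the circle $\T=\R/10\Z$ are identified with lifts. In any dimension, $\beta$ denotes a fixed smooth function with values in $[0,1]$, supported in $\{|\cdot|<1\}$ and equal to $1$ on $\{|\cdot|\le1/2\}$. The \emph{window} and the \emph{half-window} of center $p_0$ and size $\tau$ are the sets of $p\in B$ with $|p-p_0|\le\tau$ and $|p-p_0|\le\tau/2$.

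\subsection{A horseshoe of circles}\label{s:model}

Let $\cA$ be a finite alphabet. For $a\in\cA$ let $g^a(p,x)$ be a smooth family of orientation-preserving diffeomorphisms of $\T$. These will be chosen in \S\ref{s:steer}.

Write $v=(y,z)\in V:=\R\times\R^{d-2}$; if $d=2$, ignore $z$ throughout. Choose distinct points $y_a$ and distinct points $z_a$, all of norm less than $1/2$. For $\Lambda$ large put
\[
\Pi_a=\{|y-y_a|\le2/\Lambda,\ |z|\le2\},\qquad S_a(y,z)=\big(\Lambda(y-y_a),\,z_a+z/\Lambda\big).
\]
The boxes $\Pi_a$ are disjoint, so the maps $S_a|\Pi_a$ extend to a smooth map $S\colon V\to V$ equal to the identity off a compact set. If $d\ge3$, the images $S_a(\Pi_a)$ are also disjoint and we take for $S$ a diffeomorphism, a Smale horseshoe. Let $\chi_a\colon V\to[0,1]$ be smooth functions with disjoint compact supports and $\chi_a=1$ on $\Pi_a$. Set
\[
f^0_p(x,v)=\Big(x+\sum_a\chi_a(v)\big(g^a(p,x)-x\big),\ S(v)\Big).
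\]
The manifold $\T\times V$ embeds as an open subset of any $d$-ball. We embed $9^k$ disjoint \emph{copies} of it in $M$, let $f^0_p$ act on each, and extend by the identity. If $d\ge3$, then $f^0$ is a family of diffeomorphisms.

Let $\sigma$ be the shift on $\Sigma=\cA^\Z$. The following is proved in Section \ref{s:circles}.

\begin{proposition}\label{circles}
Let $\Lambda$ be large. For every $\delta>0$ there is an open $C^r$-neighborhood $\hat U$ of $f^0$ such that every smooth $f\in\hat U$ has the following property, for some constant $K$. In each copy and for each $s\in\Sigma$, there are a family of graphs $\Gamma_s(p,x)=(x,\gamma_s(p,x))$ and a family of circle diffeomorphisms $g_s(p,x)$, of class $C^{2r+1}$, with $f\circ\Gamma_s=\Gamma_{\sigma s}\circ g_s$ and:
\begin{enumerate}[\rm(a)]
\item $\|g_s-g^{s_0}\|_r\le\delta$ and $\|g_s-g^{s_0}\|_{2r+1}\le K$;
\item if $s_i=s'_i$ for $|i|\le n$, then $\|g_s-g_{s'}\|_{r-1}\le\delta4^{-n}$ and $\|g_s-g_{s'}\|_{2r+1}\le K4^{-n}$;
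\item $\gamma_s$ takes its values in $\Pi_{s_0}$, at distance at least $1/(2\Lambda)$ from the boundary; moreover $|\partial_x\gamma_s|\le1$ and $\|\gamma_s\|_{2r+1}\le K$.
\end{enumerate}
\end{proposition}

From now on $f\in\hat U$ is smooth. Constants denoted by $C$ depend only on $r$ and on the model $f^0$. Constants denoted by $K$ may also depend on $f$. Both may change from line to line, but they never depend on a parameter, a sequence or a length of word.

\subsection{Modifications along a cycle of circles}

Let $s$ have least period $N$, and write $\Gamma_i,\gamma_i,g_i$ for the objects attached to $\sigma^is$. The $N$ circles $\Gamma_i(p,\T)$ are disjoint, because their points have different forward itineraries. We call them a \emph{cycle}, with \emph{return map} $g_{N-1}\circ\dots\circ g_0$.

Given $0<\rho\le1/(2\Lambda)$ and a function $u(p,x)$ with $\|u\|_r\le1$, put
\begin{equation}\label{Phi}
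\Phi_p(x,v)=(x,v)+\beta\Big(\frac{v-\gamma_i(p,x)}{\rho}\Big)\big(\Gamma_i(p,x+u(p,x))-\Gamma_i(p,x)\big).
\end{equation}
The last factor equals $u\int_0^1\partial_x\Gamma_i(p,x+\theta u)\,d\theta$. Its $C^j$-norm is thus at most $K\|u\|_j$ for $j\le r$, and Leibniz' rule gives
\begin{equation}\label{cost}
\|\Phi-\id\|_r\le K\big(\|u\|_r+\rho^{-r}\|u\|_{r-1}\big).
\end{equation}
Suppose that the tube $\{|v-\gamma_i|\le\rho\}$ meets no other circle of the cycle. Then $f\circ\Phi$ preserves the same cycle, and the only change on it is that $g_i$ becomes $g_i\circ(\id+u)$. We say that $g_i$ has been \emph{modified by} $u$, and call $\|\Phi-\id\|_r$ the \emph{cost}. Modifications at distinct indices will be made in disjoint tubes, so that their total cost is the largest of their costs.

\begin{lemma}\label{modif}
{\rm(I)} If the letter $s_i$ occurs only once in a period, modifying $g_i$ by $u$ costs at most $K\|u\|_r$.

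{\rm(II)} Let $x(p)$ be a $C^r$-function on a window, and let $u$ be a $C^r$-function near its graph with
\[
u(p,x(p)+\zeta)=c(p)\zeta^r+o(\zeta^r),\qquad |c|\,(1+|\partial_px|)^r\le\eta,
\]
where $\eta>0$ is small. Then any $g_i$ can be modified, in an arbitrarily thin tube and at cost at most $K\eta$, by a function that is supported over the window and equals $u$ near the graph over the half-window.
\end{lemma}

\begin{proof}
For (I) take $\rho=1/(2\Lambda)$. The tube lies in $\T\times\Pi_{s_i}$, which meets no other tube.

For (II) fix any small $\rho$, and let $w(p,\zeta)=\beta((p-p_0)/\tau)\,u(p,x(p)+\zeta)$. On $\{\zeta=0\}$ all derivatives of $w$ of order at most $r$ vanish, except $\partial^r_\zeta w$, which is bounded by $r!|c|$. Apply Taylor's formula to $\beta(\zeta/\varrho)w$ and let $\varrho\to0$. Its derivatives of order at most $r$ tend to $0$ uniformly, except $\partial_\zeta^r$, which is bounded by $C|c|+o(1)$. Substituting $\zeta=x-x(p)$, we get a function $\bar u$ with $\|\bar u\|_{r-1}=o(1)$ and $\|\bar u\|_r\le C\eta+o(1)$. Now apply \eqref{cost}.
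\end{proof}

\begin{remark}\label{hyp}
Let $\tilde f=(\tilde f^x,\tilde f^v)\in\hat U$ preserve a cycle of $f$. In the coordinates $(x,v-\gamma_i)$, its differential along the cycle is block triangular, with normal block $\partial_v\tilde f^v-\partial_x\gamma_{i+1}\,\partial_v\tilde f^x$. Since $|\partial_x\gamma_{i+1}|\le1$, this block is close to $\mathrm{diag}(\Lambda,\Lambda^{-1},\dots,\Lambda^{-1})$ when $\hat U$ is small, as we assume. By the cone criterion, products of such blocks are hyperbolic. Hence a fixed point of the return map with derivative different from $1$ is a hyperbolic fixed point of $\tilde f_p^N$.
\end{remark}

\subsection{A condition implying fast growth at every parameter}

\begin{proposition}\label{criterion}
The set $\hat U$ satisfies Theorem \ref{B} if the following holds for every smooth $f\in\hat U$.
\begin{itemize}
\item[$(\mathcal S)$] Given $\eta>0$ and $N_0$, there is $\tau>0$ with this property. For every copy and every window of size $\tau$, some cycle of period $N\ge N_0$ can be modified over the window, at cost at most $\eta$, so that for each $p$ in the half-window its return map is the identity on a segment whose length is positive and independent of $p$.
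\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal O(N_0)$ be the set of families in $\hat U$ such that, for every $p\in B$, some iterate $f_p^N$ with $N\ge N_0$ has at least $a_N$ hyperbolic fixed points. It is open, since these points persist and $B$ is compact. A family in $\bigcap_{N_0}\mathcal O(N_0)$ satisfies $(\star)$ at every parameter. So it suffices to approximate a smooth $f\in\hat U$ by elements of $\mathcal O(N_0)$.

Let $\tau$ be given by $(\mathcal S)$, and take as centers a maximal $\tau/2$-separated subset of $B$. The half-windows cover $B$, and each window meets fewer than $9^k$ others. We can therefore assign a copy to each window so that windows which meet get different copies. The modifications given by $(\mathcal S)$ then have disjoint supports in $B\times M$, and we make them all.

In each of these cycles, modify $g_0$ once more, by $\varsigma\,\beta((p-p_0)/\tau)\sin(2\pi Ax)$. Here we first choose the integer $A$ so that the sine has at least $a_N$ zeros inside the segment, and then $\varsigma>0$ as small as we like. Over the half-window these zeros are fixed by the return map, with derivative $1\pm2\pi A\varsigma$. The resulting family is arbitrarily close to $f$ when $\eta$ is small, and it lies in $\mathcal O(N_0)$ by Remark \ref{hyp}.
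\end{proof}

\section{Flat fixed points in compositions of circle maps}\label{s:tools}

\subsection{Flat fixed points from translations}

Put $\phi_{-1}=\phi_r=\id$, and $\phi_j(x)=x+x^{r+1-j}$ for $0\le j<r$. For $0\le j\le r$, let $T_j$ be a smooth diffeomorphism of $\T$ equal to $\phi_j\circ\phi_{j-1}^{-1}$ near $0$.

\begin{lemma}\label{flat}
There is $0<\epsilon\le10^{-3}$, depending only on the $T_j$, with the following property. Let $\tilde T_j(q,x)$ and $F_j(q,x,t_j)$, $0\le j\le r$, be defined for $|x|,|t_j|\le1$ and $q$ in a convex body containing $0$, with $C^{2r}$-norms at most $K$. Suppose that for each $q$ they are $20\epsilon$-close in $C^r$ to $T_j(x)$ and $x+t_j$ respectively, and $\omega$-close in $C^r$ to their values at $q=0$. Put
\[
\tilde H(q,t,\cdot)=F_r(q,\cdot,t_r)\circ\tilde T_r(q,\cdot)\circ\dots\circ F_0(q,\cdot,t_0)\circ\tilde T_0(q,\cdot).
\]
If $\omega$ is small in terms of $K$, there is a function $t(q)\in[-1,1]^{r+1}$ such that
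\[
\tilde H(q,t(q),x)=x+c(q)x^r+o(x^r),\qquad\|t\|_r\le K',\qquad|c|\le K'\omega,
\]
where $K'$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $H(t,x)$ be the same composition for the maps $T_j$ and $x+t_j$. If only $t_j$ is nonzero, then $H(t,x)=\phi_j^{-1}(\phi_j(x)+t_j)$ near $0$. Hence $H(0,x)=x$ and $\partial_{t_j}H(0,x)=1/\phi_j'(x)$. This equals $1$ for $j=r$, and
\[
1-(r+1-j)x^{r-j}+O(x^{r-j+1})\qquad\text{for }j<r .
\]
These $r+1$ functions form a basis modulo $x^{r+1}$, and those with $j\ge1$ form a basis modulo $x^r$.

Let $J(t)\in\R^{r+1}$ list the derivatives of orders $0,\dots,r$ of $H(t,x)-x$ at $x=0$. Let $J'$ consist of the first $r$ entries, and write $t=(t_0,t')$. We have shown that $J(0)=0$ and that $E=\partial_tJ(0)$ and $E'=\partial_{t'}J'(0)$ are invertible. Choose a small $\rho_0$ such that, on $\{|t|\le2\rho_0\}$, the maps $t-E^{-1}J(t)$ and $t'-E'^{-1}J'(t)$ are $\frac14$-Lipschitz in $t$ and $t'$ respectively.

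Define $\tilde J(q,t)$ and $\tilde J'(q,t)$ from $\tilde H$ in the same way. If $\epsilon$ is small, $\tilde H(q,\cdot,\cdot)$ is $C^r$-close to $H$. So $\tilde J(q,\cdot)$ is $C^0$-close to $J$, and $\tilde J'(q,\cdot)$ is $C^1$-close to $J'$, independently of $K$. In particular $t\mapsto t-E^{-1}\tilde J(0,t)$ sends $\{|t|\le\rho_0\}$ into itself. By Brouwer's theorem, $\tilde J(0,t^*)=0$ for some $t^*$ in this cube.

Now freeze $t_0=t_0^*$. We have $|\tilde J(q,t^*)|\le K'\omega$, and $t'\mapsto t'-E'^{-1}\tilde J'(q,t_0^*,t')$ is $\frac12$-Lipschitz. Its fixed point gives $t(q)$ with $\tilde J'(q,t(q))=0$ and $|t(q)-t^*|\le K'\omega$. Since $\tilde J'$ is bounded in $C^{r+1}$ and $\partial_{t'}\tilde J'$ has a bounded inverse, the implicit function theorem gives $\|t\|_r\le K'$. Finally $\tilde J$ is $K'$-Lipschitz in $t$, so the last entry $r!\,c(q)$ of $\tilde J(q,t(q))$ is bounded by $K'\omega$.
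\end{proof}

\subsection{Steering the jet of an orbit}\label{s:steer}

Fix $\epsilon$ as in Lemma \ref{flat}. By compactness of $B$, there is a finite set $\mathcal Q$ of polynomials in $p$ such that, for every $p_0\in B$, some $Q\in\mathcal Q$ satisfies
\[
2\epsilon<|\partial^\alpha Q(p_0)|<3\epsilon\qquad\text{for all multi-indices }|\alpha|\le r,
\]
with arbitrarily prescribed signs of the $\partial^\alpha Q(p_0)$. For $\kappa=\pm1$, let $h_\kappa$ be a smooth diffeomorphism of $\T$ equal to $e^{\kappa\epsilon}x$ on $[-4,4]$. The alphabet $\cA$ consists of:
\begin{itemize}
\item the letters $T_0,\dots,T_r$, which act by the maps of the same name;
\item the \emph{steering letters} $(\kappa,Q,j)$, which act by $h_\kappa(x)+Q(p)$. The \emph{mark} $j\in\{\emptyset,0,\dots,r\}$ does not affect the map. It only serves to single out a position in a word.
\end{itemize}
This determines $f^0$. We take $\delta$ so small that each of the finitely many quantities $C\delta$ below is less than $\epsilon/10$. Proposition \ref{circles} then provides $\hat U$.

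Fix a smooth $f\in\hat U$, a copy, and $p_0\in B$. For $s\in\Sigma$ write $g_i=g_{\sigma^is}$ and
\begin{gather*}
\xi_0=0,\qquad\xi_{i+1}(p)=g_i(p,\xi_i(p)),\qquad\xi_i^\alpha=\partial^\alpha\xi_i(p_0),\\
\lambda_i=\partial_xg_i(p_0,\xi_i^0),\qquad D_i=\lambda_0\cdots\lambda_{i-1}.
\end{gather*}

\begin{lemma}\label{steer}
Given real numbers $(\psi_i)_{i\ge0}$ and marks $(j_i)_{i\ge0}$, there is $s\in\Sigma$ with $s_i=(\kappa_i,Q_i,j_i)$ for $i\ge0$, such that for all $i\ge0$:
\begin{enumerate}[\rm(1)]
\item $|\xi_i^\alpha|\le5\epsilon$ for $|\alpha|<r$.
\item $|\log\lambda_i-\kappa_i\epsilon|\le2\delta$, and $\kappa_i$ has the sign of $\psi_i-\log D_i$ whenever this number exceeds $K_0$ in modulus. Here $K_0=\epsilon$ if $r\ge2$, and $K_0=K$ if $r=1$.
\item For $|\alpha|=r$, there is $0\le h\le i$ with $|\xi_i^\alpha|\le K2^{i-h}$ and $\sum_{h<l\le i}D_h/D_l\le K$.
\end{enumerate}
\end{lemma}

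\begin{proof}
We push each quantity back toward its target. The only difficulty is that $g_i$ depends on letters which are not yet chosen.

Fix the letters at negative positions arbitrarily. Suppose the letters before position $n$ are chosen, and let $\Sigma_n$ be the set of sequences having these letters. Assume that (1) holds for $i\le n$ on all of $\Sigma_n$. For $|\alpha|\le r$ write
\begin{equation}\label{rec}
\xi^\alpha_{i+1}=\lambda_i\xi^\alpha_i+b^\alpha_i .
\end{equation}
By the chain rule, $b_i^\alpha$ is a linear combination of the derivatives of order at most $r$ of $g_i$ at $(p_0,\xi_i^0)$, with coefficients polynomial in the $\xi_i^{\alpha'}$, $|\alpha'|<r$. For the unperturbed map it equals $\partial^\alpha Q_i(p_0)$. So by Proposition \ref{circles}(a), whenever $i\le n$ and $s_i$ is a steering letter,
\begin{equation}\label{b}
|b_i^\alpha-\partial^\alpha Q_i(p_0)|\le C\delta,\qquad|\log\lambda_i-\kappa_i\epsilon|\le2\delta .
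\end{equation}

\emph{Dependence on the future.} Take $s,s'\in\Sigma_n$ and let $\Delta_i=\max_{|\alpha|<r}|\xi_i^\alpha(s)-\xi_i^\alpha(s')|$. On the $(r-1)$-jets satisfying (1), the map $g_i$ acts as an affine map of ratio $e^{\pm\epsilon}$ plus a $C\delta$-Lipschitz term. By Proposition \ref{circles}(b), this term changes by at most $C\delta4^{i-n}$ from $s$ to $s'$. Thus $\Delta_{i+1}\le2\Delta_i+C\delta4^{i-n}$ for $i<n$, and so $\Delta_i\le C\delta4^{i-n}$ for $i\le n$.

It follows that for $i<n$ the numbers $\log\lambda_i$ and $b_i^\alpha$ vary over $\Sigma_n$ by at most $K4^{i-n}$, and so does $\log D_{i+1}$. If $r\ge2$, the bound for $\log\lambda_i$ and $\log D_{i+1}$ improves to $C\delta4^{i-n}$. By \eqref{rec} we have $\xi_n^\alpha/D_n=\sum_{i<n}b_i^\alpha/D_{i+1}$. Since $\lambda_i\le2$, this sum changes from $s$ to $s'$ by at most
\[
K\sum_{i<n}\frac{4^{i-n}}{D_{i+1}(s)}\le\frac K{D_n(s)} .
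\]
Therefore each of the following has constant sign on $\Sigma_n$ as soon as its modulus exceeds the stated threshold at one point of $\Sigma_n$:
\[
\psi_n-\log D_n\ \text{(threshold $K_0$)},\qquad
\xi_n^\alpha\ \text{(threshold $\epsilon/2$ if $|\alpha|<r$, and $K$ if $|\alpha|=r$)}.
\]

\emph{Choice of the next letter.} Pick any $s^*\in\Sigma_n$. Give $\kappa_n$ the sign of $\psi_n-\log D_n(s^*)$, and each $\partial^\alpha Q_n(p_0)$ the sign of $-\xi_n^\alpha(s^*)$, with either sign allowed for $0$. Then (2) holds at time $n$ for every $s\in\Sigma_{n+1}$. By \eqref{b}, $\epsilon\le|b_n^\alpha|\le4\epsilon$. If $|\xi_n^\alpha|$ exceeds its threshold, the two terms in \eqref{rec} have opposite signs, so
\[
|\xi_{n+1}^\alpha|\le\max(4\epsilon,\ \lambda_n|\xi_n^\alpha|-\epsilon).
\]
Otherwise $|\xi_{n+1}^\alpha|$ is at most $4\epsilon$ plus twice the threshold. As $\lambda_n\le6/5$, this proves (1) at time $n+1$ and completes the induction.

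For $|\alpha|=r$ we have obtained $|\xi_{l+1}^\alpha|\le\max(K_1,\lambda_l|\xi_l^\alpha|-\epsilon)$ for all $l$, with $K_1=2K+4\epsilon$. Let $h\le i$ be the last time at which $|\xi_h^\alpha|\le K_1$. Then
\[
0\le\frac{|\xi_i^\alpha|}{D_i}\le\frac{K_1}{D_h}-\epsilon\sum_{h<l\le i}\frac1{D_l},
\]
which gives (3).
\end{proof}

\subsection{Translations from bottlenecks}

For a large integer $n$ put
\[
m=n^2,\qquad\ell=n^3+n,\qquad\mu=e^{-\epsilon n^2/2},\qquad\tau=\mu^{1/(r+1/2)} .
\]
Thus $\tau^{r+1}/\mu=\mu/\tau^r=\tau^{1/2}$. We write the parameters of the window as $p=p_0+\tau q$.

\begin{proposition}\label{neck}
Let $r\ge2$, $0\le j\le r$, and let $n$ be large. There is a word $W=s_0\dots s_{\ell-1}$ of steering letters, in which $s_m$ has the mark $j$ and the other letters have the mark $\emptyset$, with the following property. If $s'\in\Sigma$ reads $W$ at the positions $0,\dots,\ell-1$, and $g_i'=g_{\sigma^is'}$, then the map
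\[
F(q,x,t)=g'_{\ell-1}\circ\dots\circ g'_m\big(\mu t+g'_{m-1}\circ\dots\circ g'_0(x)\big),\qquad|x|,|t|\le1,
\]
taken at $p=p_0+\tau q$, satisfies $\|F\|_{2r}\le K$ and, for each $q$,
\[
\|F(q,\cdot,\cdot)-(x+t)\|_r\le20\epsilon,\qquad\|F(q,\cdot,\cdot)-F(0,\cdot,\cdot)\|_r\le\omega_n .
\]
Here $\omega_n\to0$, and neither $\omega_n$ nor the lower bound on $n$ depends on $p_0$ or $s'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the word.} Let $\psi_0=0$, and let the increments of $\psi$ be
\[
-\frac\epsilon2\quad(n^2\text{ times}),\qquad\frac\epsilon{2n}\quad(n^3-n^2\text{ times}),\qquad\frac\epsilon2\quad(n\text{ times}),
\]
so that $\psi_m=\log\mu$ and $\psi_\ell=0$. Let $s$ be given by Lemma \ref{steer}, and let $W$ consist of its letters $s_0,\dots,s_{\ell-1}$. As the increments of $\psi$ are at most $\epsilon/2$ in modulus, (2) gives $|\log D_i-\psi_i|\le3\epsilon$ for $i\le\ell$, by induction. With $n_i=\min(i,\ell-1-i)$, we deduce
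\begin{equation}\label{D}
\sum_{i\le\ell}D_i\le C,\qquad D_i\ge\mu/2,\qquad4^{-n_i}\le CD_i^2 .
\end{equation}
Indeed, the middle phase contributes at most $2n^3e^{-\epsilon n/2}$ to the sum, and $\psi_i\ge-\epsilon(n_i+1)/2$. By Proposition \ref{circles}(b),
\begin{equation}\label{gg}
\|g_i'-g_i\|_1\le C\delta D_i^2,\qquad\|g_i'-g_i\|_{2r+1}\le KD_i^2 .
\end{equation}

For $i\le\ell$, the time $h$ in (3) satisfies $i-h\le2n$. Otherwise the $n$ steps following $h$ would precede the last phase, and each would contribute at least $1/2$ to a sum bounded by $K$. Hence the Taylor polynomial $P_i$ of degree $r$ of $\xi_i$ at $p_0$ has coefficients bounded by $K4^n$.

\emph{Step 2: rescaling.} At time $i$ use the coordinate $X$ given by $x=P_i(p)+D_iX$. For $|X|\le3$ and $p$ in the window, we have $x\in[-4,4]$. The map $g'_i$ becomes a map $G_i(q,X)$ with
\begin{align*}
G_i(q,0)&=\frac{g_i(p,P_i(p))-P_{i+1}(p)}{D_{i+1}}+\frac{(g_i'-g_i)(p,P_i(p))}{D_{i+1}},\\
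\partial_XG_i(q,X)&=\lambda_i^{-1}\,\partial_xg_i'(p,P_i(p)+D_iX).
\end{align*}
The first numerator has zero $r$-jet at $p_0$, and its $C^{2r}$-norm in $p$ is at most $e^{Kn}$. So the first fraction has $C^{2r}$-norm in $q$ at most $e^{Kn}\tau^{r+1}/\mu$. In the second fraction, by \eqref{gg}, and in $\partial_XG_i$, a derivative with respect to $q$ brings a factor $e^{Kn}\tau$. Therefore
\begin{equation}\label{Gq}
\|G_i-G_i(0,\cdot)\|_{2r}\le\nu:=e^{Kn}\tau^{1/2},\qquad\text{and }\ \ell\nu\to0\text{ as }n\to\infty .
\end{equation}
At $q=0$, \eqref{gg} shows that $|G_i(0,0)|$ and $|\partial_XG_i(0,0)-1|$ are at most $C\delta D_i$. For $l\ge2$ we have $\partial_X^lG_i=\lambda_i^{-1}D_i^{l-1}\partial_x^lg_i'$. Since $h_{\pm1}$ is linear on $[-4,4]$, the last factor is at most $\delta$ for $l\le r$, and it is at most $K$ for $l\le2r$. Hence
\begin{equation}\label{G0}
\|G_i(0,\cdot)-X\|_r\le C\delta D_i,\qquad\|G_i-X\|_{2r}\le KD_i+\nu .
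\end{equation}

\emph{Step 3: composing.} We have $F=P_\ell+D_\ell\,G$, where
\[
G(q,x,t)=G_{\ell-1}\circ\dots\circ G_m\big(\mu t/D_m+G_{m-1}\circ\dots\circ G_0(x)\big).
\]
By \eqref{D}, \eqref{Gq} and \eqref{G0}, the maps $G_i$ displace a point by at most $C\delta+\ell\nu$ in total, so all partial compositions stay in $|X|<3$. If $Z$ is one of them, the chain rule gives
\[
\|G_i\circ Z-Z\|_l\le L\,\|G_i-X\|_l\,(1+\|Z\|_l),
\]
where $L$ depends only on $l$ and on a bound for $\|Z\|_{l-1}$. The bounds \eqref{G0} sum over $i$ to at most $C\delta$ and $K$. So Gronwall's inequality and induction on $l$ give
\[
\|G(0,\cdot,\cdot)-(x+\mu t/D_m)\|_r\le C\delta,\qquad\|G\|_{2r}\le K .
\]
The product of the Lipschitz constants of consecutive maps $G_i(0,\cdot)$ is at most $2$, so $|G(q,x,t)-G(0,x,t)|\le2\ell\nu$. Interpolating in $(x,t)$ between this estimate and the $C^{2r}$-bound, we see that $G(q,\cdot,\cdot)-G(0,\cdot,\cdot)$ tends to $0$ in $C^r$, uniformly. The proposition follows, because $|P_\ell(p_0)|\le5\epsilon$, the $C^{2r}$-norm in $q$ of $P_\ell-P_\ell(p_0)$ is at most $\nu$, and both $D_\ell$ and $\mu/D_m$ lie in $[e^{-3\epsilon},e^{3\epsilon}]$.
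\end{proof}

\begin{remark}
The slow middle phase is there for the derivatives of order $r$. They are only steered to within a constant $K$, which is not uniform on $\hat U$, and a fast expansion would let them escape. The two fast phases keep $\sum D_i$, and so the distortion, uniformly bounded.
\end{remark}

\section{Proof of the main theorems}\label{s:proof}

By Proposition \ref{criterion}, Theorem \ref{B} follows once we check $(\mathcal S)$.

\subsection{Theorem \ref{B} for $r\ge2$}

Take $n$ large, $\tau$ as above, and $p_0\in B$. Let $W_j$ be the word given by Proposition \ref{neck} for the mark $j$, and consider the cycle of the periodic sequence
\[
(T_0W_0\,T_1W_1\cdots T_rW_r)^\infty .
\]
Its least period is $N=(r+1)(\ell+1)$, and each of the marks $0,\dots,r$ occurs once in a period. If we modify the map at the mark $j$ by $\mu t_j$, for each $j$, the return map becomes a composition $\tilde H(q,t,\cdot)$ as in Lemma \ref{flat}. The hypotheses of that lemma hold by Propositions \ref{circles}(a) and \ref{neck}, with $\omega\to0$ as $n\to\infty$. Let $t(q)$ be the function it provides, and put $H_p=\tilde H(q,t(q),\cdot)$.

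Modify the map at the mark $j$ by $\mu\,\beta(q)\,t_j(q)$. By Lemma \ref{modif}(I), this costs at most $K\mu\tau^{-r}=K\tau^{1/2}$. Over the half-window the return map is now $H_p$. We have
\[
H_p^{-1}(x)-x=-c(q)x^r+o(x^r),\qquad|c|\le K\omega .
\]
By Lemma \ref{modif}(II), with $x(p)=0$, we can modify $g_0$ by this function near $0$, at cost at most $K\omega$. Over the half-window the return map is then the identity on a fixed neighborhood of $0$. Both costs tend to $0$ as $n\to\infty$, uniformly in $p_0$ and in the copy. This proves $(\mathcal S)$. \qed

\subsection{Theorem \ref{B} for $r=1$}

Here it suffices to find a weakly attracting periodic orbit, most of whose points move with bounded speed in $p$.

Fix $p_0$ and a large $n$. Apply Lemma \ref{steer} with $\psi_i\equiv-n$, marking only the position $0$. Put $N=n^2$ and $N'=N-\lceil\sqrt n\,\rceil$. By (2), $\log D_i$ decreases until it comes within $K$ of $-n$, and then stays there. Thus
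\[
\kappa_i=-1\ \text{ for }i<n,\qquad D_l\le KD_i\ \text{ for }i\le l,\qquad|\log D_N+n|\le K .
\]
In (3) this forces $i-h\le K$, so $|\partial_p\xi_i(p_0)|\le K$ for all $i$.

Let $s'$ be the $N$-periodic sequence that agrees with $s$ on $[0,N)$, and let $g'_i=g_{\sigma^is'}$. At the parameter $p_0$, let $(x_i)$ be the orbit of a point $x_0\in[-1,1]$ under the $g_i'$, and let $e_i=|x_i-\xi_i^0|$. As long as $|x_i|\le4$, Proposition \ref{circles} gives
\[
e_{i+1}\le\big(\lambda_i+\min(2\delta,Ke_i)\big)e_i+\delta\,4^{-\min(i,N-1-i)} .
\]
We use this on three ranges.
\begin{itemize}
\item For $i<n$ the factor is at most $e^{-\epsilon/2}$. So $e_i\le2e^{-\epsilon i/2}$ for $i\le n$.
\item For $n\le i\le N'$ we get $e_i\le K4^{-\sqrt n}$ by induction. Indeed the products of consecutive $\lambda_l$ are bounded by $K$, and $\prod_{n\le l<i}(1+Ke_l)\le2$ as long as $e_l\le n^{-3}$.
\item For $N'\le i\le N$ the factor is at most $2$. So $e_i\le K2^{-\sqrt n}+2\delta$.
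\end{itemize}
Hence the return map sends $[-1,1]$ into itself. From now on $x_0$ is a fixed point of it.

Let $\lambda_i'=\partial_xg_i'(p_0,x_i)$. We always have $|\log(\lambda_i'/\lambda_i)|\le4\delta$. For $n\le i<N'$, the first derivatives of $g_i'$ at $(p_0,x_i)$ differ from those of $g_i$ at $(p_0,\xi_i^0)$ by at most $K4^{-\sqrt n}$. Consequently the multiplier $\lambda=\prod_{i<N}\lambda_i'$ satisfies $|\log\lambda+n|<n/2$. Moreover, products of consecutive $\lambda_i'$ are at most $K$ within $[0,N')$, and at most $K2^{\sqrt n}$ within $[0,N)$.

So the orbit has a continuation $x_i(p)$, whose derivatives at $p_0$ satisfy $\dot x_{i+1}=\lambda_i'\dot x_i+\partial_pg_i'$. From $\dot x_N=\dot x_0$ we get $|\dot x_0|\le KN2^{\sqrt n}$. The first $n$ steps contract by at least $e^{-\epsilon/2}$ each, so $|\dot x_n|\le K$. For $n\le i<N'$, the difference $w_i=\dot x_i-\partial_p\xi_i(p_0)$ satisfies $|w_{i+1}-\lambda_i'w_i|\le K4^{-\sqrt n}$, so it stays bounded by $K$. We conclude that on some neighborhood of $p_0$,
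\[
|\log\lambda(p)|\le2n\qquad\text{and}\qquad|\partial_px_i(p)|\le K\ \text{ for }n\le i<N' .
\]
By compactness there is $\tau>0$ such that, for each copy, every window of size $\tau$ lies in one of these neighborhoods.

Over such a window, use Lemma \ref{modif}(II) to modify each $g_i'$, $n\le i<N'$, by
\[
\big(\lambda(p)^{-1/(N'-n)}-1\big)\,(x-x_i(p)).
\]
The coefficient is $O(1/n)$, so this costs at most $K/n$. Let $H_p$ be the return map defined by these functions before they are cut off. It fixes $x_0(p)$ with derivative $1$. So Lemma \ref{modif}(II) applies with $c=0$ to $H_p^{-1}-\id$, and we modify $g_0'$ by this function, at arbitrarily small cost. Over the half-window the return map is now the identity near the graph of $x_0(p)$. This proves $(\mathcal S)$, and completes the proof of Theorem \ref{B}. \qed

\subsection{Theorem \ref{A}}\label{s:infty}

Only the case $r=\infty$ remains. As in \cite{Be21}, we make a rotation number vary and use two classical results.
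\begin{itemize}
\item A $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$-conjugate to a rotation \cite{He79,Yo84}.
\item A compact $C^1$-submanifold which is invariant and $l$-normally hyperbolic for a $C^l$-diffeomorphism defined near it is of class $C^l$ \cite[Theorem 4.1]{HPS77}.
\end{itemize}

Take the model with $k=0$ and $r=2$, with one more letter $T$. It acts by an orientation-preserving diffeomorphism sending $I_\pm=\pm[\frac14,\frac34]$ onto $\mp[\frac25,\frac35]$. Let $U=\hat U\cap C^\infty(M,M)$, with $\hat U$ small enough to consist of diffeomorphisms if $d\ge3$. Let $f\in U$, and consider the cycle of $(TW)^\infty$, of period $N=\ell+1$, with $W$ from Proposition \ref{neck}. Let $\Gamma$ be its circle at the marked letter. Let $\chi$ be a smooth function supported in the box of that letter, equal to $1$ at distance at least $1/(2\Lambda)$ from the boundary. For $0\le t\le1$ put
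\[
\Phi_t=\id+\chi(v)\big(\Gamma(x+\mu t)-\Gamma(x)\big),\qquad\tilde\Phi_t=\id+\chi(v)\,\mu t\,\Xi(x),
\]
where $\Xi$ is a mollification of $\partial_x\Gamma$ at scale $e^{-n}$. As $n\to\infty$, we have $\tilde\Phi_t\to\id$ in $C^\infty$ and $\|\tilde\Phi_t-\Phi_t\|_0\le K\mu e^{-n}$.

The map $f\circ\Phi_t$ preserves the cycle, and on $I_\pm$ its return map is within $21\epsilon$ of $T+t$. By Remark \ref{lip}, the circle maps along the corresponding cycle of $f_t=f\circ\tilde\Phi_t$ depend continuously on $t$, and differ from those of $f\circ\Phi_t$ by at most $K\mu e^{-n}$. In the coordinates $X$ of Proposition \ref{neck}, this is an error of $Ke^{-n}$ per step, hence of $K\ell e^{-n}$ in total. So the return map of $f_t$ is within $22\epsilon$ of $T+t$ on $I_\pm$.

For $t=0$ it sends each of $I_+$ and $I_-$ into the other, and for $t=1$ it sends $I_+$ into itself. Its rotation number thus moves from $1/2$ to $0$, and is Diophantine for some $t$. For this $t$ the return map is uniquely ergodic and has no periodic point, so its Lyapunov exponent is zero. By Remark \ref{hyp}, the circles of the cycle are then $l$-normally hyperbolic for $f_t^N$, for every $l$. Hence they are smooth, and the return map is a rotation in a smooth coordinate $\vartheta\in\R/\Z$.

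A $C^\infty$-small modification \eqref{Phi} turns it into $\vartheta\mapsto\vartheta+b'/b+\varsigma\sin(2\pi bA\vartheta)$. Here we choose first a rational $b'/b$ close to the rotation number, then an integer $A\ge a_{Nb}$, then $\varsigma>0$ small. The zeros of the sine give more than $a_{Nb}$ hyperbolic fixed points of the $Nb$-th iterate. So each open set $\mathcal O(N_0)\cap U$ is $C^\infty$-dense in $U$. \qed

\section{Construction of the invariant circles}\label{s:circles}

We prove Proposition \ref{circles} by the usual graph transform (compare \cite{HPS77}). In this section $C_0$ denotes constants that depend only on $r,k,d$ and the $g^a$, and in particular not on $\Lambda$.

Let $\hat U$ be so small that, on each $B\times\T\times\Pi_a$,
\[
f=(g^a,S_a)+(e^x,e^y,e^z),\qquad\|e\|_r\le\delta'\le1/\Lambda .
\]
Let $\mathcal G$ be the set of collections $\gamma=(\gamma_s)_{s\in\Sigma}$ of smooth maps $\gamma_s=(Y_s,Z_s)\colon B\times\T\to\Pi_{s_0}$ whose derivatives of order $j$ are bounded by $K_j$, for $1\le j\le2r+2$. Here $K_j=1$ for $j\le r$, and the other $K_j$ are chosen below. For $\gamma\in\mathcal G$ put
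\begin{equation}\label{gs}
g_s=g^{s_0}+e^x\circ\Gamma_s .
\end{equation}
Then $\|g_s-g^{s_0}\|_r\le C_0\delta'$. So $g_s$ is a family of diffeomorphisms, and the derivatives of $g_s^{\pm1}$ of orders $1,\dots,r$ are bounded by $C_0$. The relation $f\circ\Gamma_s=\Gamma_{\sigma s}\circ g_s$ says that $\gamma$ is fixed by the transform $\gamma\mapsto\bar\gamma$, where
\[
\bar Y_s=y_{s_0}+\Lambda^{-1}\big(Y_{\sigma s}\circ g_s-e^y\circ\Gamma_s\big),\qquad
\bar Z_{\sigma s}=\big(z_{s_0}+\Lambda^{-1}Z_s+e^z\circ\Gamma_s\big)\circ g_s^{-1}.
\]

We have $|\bar Y_s-y_{s_0}|\le3/(2\Lambda)$ and $|\bar Z_s|\le1$, which is the position required in (c). Every nonconstant term carries a factor $\Lambda^{-1}$ or a component of $e$. So the derivatives of $\bar\gamma_s$ of orders $1,\dots,r$ are bounded by $C_0/\Lambda$. For $j>r$, the derivatives of order $j$ of $\gamma$ enter those of $\bar\gamma$ linearly, with coefficients that involve only first derivatives and are at most $C_0/\Lambda$. Hence the derivatives of order $j$ of $\bar\gamma$ are bounded by $C_0K_j/\Lambda+K_j'$, where $K_j'$ depends only on $f$ and $K_1,\dots,K_{j-1}$. If $\Lambda$ is large and we choose successively $K_j=2K_j'$, the transform preserves $\mathcal G$.

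For the same reason, the transform is $C_0/\Lambda$-Lipschitz for the distance $\sup_s\|\gamma_s-\gamma_s'\|_0$. Take $\Lambda$ so large that $C_0/\Lambda\le4^{-(2r+2)}$. Let $\gamma^n$ be the $n$-th iterate of the collection $\gamma_s^0=(y_{s_0},0)$. Then $\gamma_s^n$ depends only on the letters $s_i$ with $|i|\le n$, and $\|\gamma_s^{n+1}-\gamma_s^n\|_0\le C_04^{-(2r+2)n}$. The interpolation inequality
\[
\|u\|_{j-1}\le C_0\,\|u\|_0^{1/j}\,\|u\|_j^{1-1/j},
\]
for $j=r$ and $j=2r+2$, gives
\[
\|\gamma_s^{n+1}-\gamma_s^n\|_{r-1}\le C_04^{-n},\qquad\|\gamma_s^{n+1}-\gamma_s^n\|_{2r+1}\le K4^{-n}.
\]
So $\gamma^n$ converges in $C^{2r+1}$ to a fixed point $\gamma$ satisfying (c). If $s$ and $s'$ agree on $[-n,n]$, then $\gamma_s^n=\gamma_{s'}^n$, and the same two bounds hold for $\gamma_s-\gamma_{s'}$. By \eqref{gs},
\[
\|g_s-g_{s'}\|_{r-1}\le C_0\delta'4^{-n},\qquad\|g_s-g_{s'}\|_{2r+1}\le K4^{-n}.
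\]
Taking $\delta'\le\delta/C_0$ gives (a) and (b). \qed

\begin{remark}\label{lip}
The contraction estimate uses only the bounds on first derivatives, and it applies to a single periodic orbit of $\sigma$. The transform is also Lipschitz with respect to $f$ in the $C^0$-distance. So if two elements of $\hat U$ each preserve a cycle of graphs satisfying (c), with the same itinerary, then these graphs, and their circle maps, differ by at most $C$ times the $C^0$-distance between the two elements. This is used only in \S\ref{s:infty}.
\end{remark}

\end{document}
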